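\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\CP}{\mathbb CP}
\newcommand{\Ad}{\widehat A}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\kb}{\bar\kappa}
\newcommand{\eps}{\varepsilon}
\newcommand{\spinc}{spin$^c$}

\title{Optimal Scalar Curvature Estimates for Maps to Fano Manifolds}
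\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Goette and Semmelmann proved that the scalar curvature of a Ricci-positive K\"ahler manifold $M$ cannot be increased along area-nonincreasing spin maps of non-zero \spinc\ degree. We find the optimal form of this estimate: for each rational bordism class of spin maps, the best constant valid for all such metrics can be read off from a Hilbert polynomial. It follows that the Ricci-positive K\"ahler metrics on $M$ are all area-extremal in the sense of Gromov if and only if $M$ is a projective space or a quadric. We also show that without the spin condition, the estimate fails for every $M$ of complex dimension at least two, and by an arbitrarily large factor.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

A lower bound for the scalar curvature tends to make a manifold small in two-dimensional directions. Gromov \cite{G} suggested the following way to make this precise. Let $(M,g)$ and $(N,\bar g)$ be closed oriented Riemannian manifolds with scalar curvatures $\kappa$ and $\kb$, with $M$ connected. A smooth map $f\colon N\to M$ is a \emph{spin map} if $w_2(N)=f^*w_2(M)$. Its \emph{$\Ad$-degree} is $(\Ad(N)\,f^*v)[N]$, where $v$ is the orientation class of $M$. The metric $g$ is \emph{area-extremal in the sense of Gromov} if
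\[
\kb\not>\kappa\circ f
\]
for all area-nonincreasing spin maps of non-zero $\Ad$-degree. The symbol $\not>$ means that $\le$ holds in at least one point.

The first examples were the round spheres (Llarull \cite{Ll}) and the Hermitian symmetric spaces (Min-Oo \cite{M}). Goette and Semmelmann \cite{GS2} then treated manifolds with non-negative curvature operator and non-zero Euler characteristic. For later refinements, see \cite{Li,BG,RT}.

For K\"ahler manifolds, a condition on the Ricci tensor suffices. By the main theorem of \cite{GS1}, if $M$ is K\"ahler with $\Ric\ge0$, then $\kb\not>\kappa\circ f$ for all area-nonincreasing spin maps whose \emph{\spinc\ degree} $(\Ad(N)\,f^*e^{c_1(M)/2})[N]$ is non-zero. For $\CP^n$ and for the quadric $Q^n$, a non-zero $\Ad$-degree is enough. Goette and Semmelmann asked which complex manifolds share this property of $\CP^n$ and $Q^n$, and suggested that all compact Hermitian symmetric spaces might (\cite{GS1}, Introduction and end of Section 3). The same Dirac operators have recently given sharp systolic inequalities \cite{CHZ,T}, but to our knowledge the question has remained open.

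In this paper, we determine exactly how far the theorem of \cite{GS1} extends for Ricci-positive metrics. Throughout, $M$ is a Fano manifold of complex dimension $n\ge2$. By Yau's theorem \cite{Y}, these are the compact complex manifolds that carry Ricci-positive K\"ahler metrics. We write $K_M^{-1}=L^r$ with $r$ maximal, and put $x=c_1(L)$. For a spin map $f\colon N\to M$, let
\[
P_f(t)=\bigl(\Ad(N)\,e^{t f^*x/2}\bigr)[N],\qquad
\tau(f)=\min\{\,t\in\Z_{\ge0}\mid t\equiv r \bmod 2,\ P_f(t)\ne0\,\},
\]
where $\min\emptyset=\infty$. The \spinc\ degree is $P_f(r)$, and the $\Ad$-degree is non-zero iff the polynomial $P_f$ has degree $n$. We call a map \emph{distance-decreasing} if $|df|<1$ in the operator norm. Such a map is area-nonincreasing.

\begin{theorem}\label{main}
Let $f\colon N\to M$ be a spin map, where $N$ is closed, oriented and of dimension $m\ge4$.
\begin{enumerate}
\item Suppose that $\tau(f)<\infty$. If $g$ is a K\"ahler metric on $M$ with $\Ric\ge0$ and $f\colon(N,\bar g)\to(M,g)$ is area-nonincreasing, then
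\[
\kb\not>\frac{\tau(f)}r\;\kappa\circ f .
\]
\item Let $0<\lambda<\tau(f)/r$, and let $g_0$ be a Ricci-positive K\"ahler metric on $M$. Then every $C^1$-neighbourhood of $g_0$ contains a Ricci-positive K\"ahler metric $g$ with the following property. There is a closed connected Riemannian manifold $N'$ and a distance-decreasing spin map $f'\colon N'\to(M,g)$ with
\[
\kb>\lambda\,\kappa\circ f'
\]
everywhere, such that $f'$ is bordant, through a spin map, to $d$ copies of $f$ for some $d\ge1$. In particular, $P_{f'}=d\,P_f$.
\end{enumerate}
\end{theorem}

Thus the hypothesis $P_f(r)\neq0$ of \cite{GS1} can be weakened to $\tau(f)\le r$, and rationally it cannot be weakened any further. Part (1) follows at once from the method of \cite{GS1}. The new content is part (2), which leads to an answer to the question above.

\begin{corollary}\label{class}
The Ricci-positive K\"ahler metrics on $M$ are all area-extremal in the sense of Gromov if and only if $M$ is biholomorphic to $\CP^n$ or to $Q^n$. For every other $M$, the metrics which are not area-extremal in this sense are $C^1$-dense among them.

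More precisely, let $\nu_n\in\{n,n+1\}$ have the parity of $r$. Then $\nu_n/r$ is the smallest constant $\lambda$ such that $\kb\not>\lambda\,\kappa\circ f$ for all Ricci-positive K\"ahler metrics and all area-nonincreasing spin maps of non-zero $\Ad$-degree. It suffices to test maps from $2n$-dimensional manifolds.
\end{corollary}

In particular, the suggestion of \cite{GS1} fails for every compact Hermitian symmetric space other than $\CP^n$ and $Q^n$. There the symmetric metric is area-extremal in the sense of Gromov by \cite{GS2}, but it is a $C^1$-limit of Ricci-positive K\"ahler metrics which are not.

The remaining topological hypothesis is the spin condition. Wang, Wang, Xie and Zhu \cite{WWXZ} have recently removed it from Llarull's theorem for distance-nonincreasing maps. For K\"ahler targets, the outcome is the opposite, even for $\CP^n$.

\begin{theorem}\label{nonspin}
Let $f\colon N\to M$ be any smooth map, where $N$ is closed, oriented and of dimension $m\ge4$, and let $\lambda>0$ be arbitrary. Then every $C^1$-neighbourhood of a Ricci-positive K\"ahler metric on $M$ contains a Ricci-positive K\"ahler metric $g$ for which there is a closed connected Riemannian manifold $N'$ and a distance-decreasing map $f'\colon N'\to(M,g)$, oriented bordant to $f$, with
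\[
\kb>\lambda\,\kappa\circ f' .
\]
If $f=\mathrm{id}_M$ and $n\ge3$, one can take $N'=M\#Z$, where $Z$ is the non-trivial linear $S^{2n-2}$-bundle over $S^2$, and $f'$ homotopic to the map that collapses $Z$.
\end{theorem}

For $f=\mathrm{id}_M$, both the degree and the \spinc\ degree of $f'$ equal $1$.

\begin{remark}
The metric $g$ in these theorems is constructed along with the map. We do not decide whether a prescribed metric, such as a K\"ahler--Einstein metric, is area-extremal in the sense of Gromov, nor whether the Fubini--Study metric is extremal among non-spin maps. The multiple $d$ in Theorem \ref{main} cannot be avoided in general: for even $r$, consider a constant map on a homotopy $9$-sphere with non-zero $\alpha$-invariant \cite{Hi}.
\end{remark}

The proofs turn a pointwise inequality into a question about bordism. Using Donaldson's uniformly transverse sections \cite{D}, we concentrate the Ricci curvature of $M$ along a divisor $D$ of high degree. It is then enough to find a metric of positive scalar curvature on $N'$ with a sufficiently sharp cone singularity along $f'^{-1}(D)$. The existence of such metrics is preserved under surgery, so it only has to be checked on generators of a bordism group. For spin maps, these are built from projective spaces and quadrics. For general maps, we glue weighted projective spaces along a Farey sequence.

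The surgery argument follows Gromov and Lawson \cite{GL}, and uses the equivariant version of their construction \cite{BB,Ha}. The closest earlier existence results are those of Botvinnik and Rosenberg \cite{BR}, who construct metrics whose scalar curvature dominates the curvature of a \spinc\ line bundle. There the connection may be chosen freely, whereas here it must be pulled back from $M$ by a map with controlled differential. Smoothings of cone singularities in codimension two have been studied by Li and Mantoulidis \cite{LM}.

In Section 1, we prove the upper bound and relate $\tau(f)$ to bordism. The K\"ahler metrics are constructed in Section 2, the cone metrics in Section 3, and the maps in Section 4. Theorem \ref{main} and Corollary \ref{class} are established in Section 5, and Theorem \ref{nonspin} in Section 6.

\section{The Hilbert Polynomial and the Upper Bound}

In this section, we recall the estimate of \cite{GS1} and some facts about bordism groups. We then express $\tau(f)$ in terms of a basis of these groups.

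The curvature of a unitary line bundle is always written as a real two-form $\theta$ with $[\theta]=2\pi c_1$. If $\theta=\sum\lambda_je^{2j-1}\wedge e^{2j}$ in an orthonormal frame, we put $\|\theta\|=\sum|\lambda_j|$ and $|\theta|^2=\sum\lambda_j^2$. The Ricci form of a K\"ahler form $\omega$ is denoted by $\Ric(\omega)$, so that $\kappa=2\tr_\omega\Ric(\omega)$.

\begin{proof}[Proof of Theorem \ref{main}\,(1)]
Let $c\in H^2(N,\Z)$ reduce to $w_2(N)$, let $\theta$ represent $2\pi c$, and assume that $(\Ad(N)e^{c/2})[N]\ne0$. Then $\kb\not>2\|\theta\|$ by Hitchin's estimate (\cite{Hi}, see \cite{GS1}, Section 1). We take $c=\tau(f)f^*x$ and $\theta=\frac{\tau(f)}rf^*\Ric(\omega)$. As $f$ is area-nonincreasing, $2\|f^*\Ric(\omega)\|\le2\|\Ric(\omega)\|\circ f=\kappa\circ f$ by \cite{GS1}, Section 2.
\end{proof}

A \emph{pair} consists of a closed oriented manifold and a complex line bundle on it. Pairs represent classes in $\Omega^{\SO}_*(\CP^\infty)$. A pair, or a bordism of pairs, is \emph{admissible} if $w_2$ of the manifold is the reduction of $r$ times $c_1$ of the line bundle. Thus $f$ is a spin map iff $(N,f^*L)$ is admissible. We need three known facts.

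\begin{itemize}
\item[(B1)] Any sequence of pairs of dimensions $2j$, $j\ge0$, with Chern numbers $c_1^j=1$ is a basis of $\Omega_*^{\SO}(\CP^\infty)$ over $\Omega^{\SO}_*$. Rationally, $c_1^j\ne0$ suffices \cite{CF}.
\item[(B2)] We have $\Omega_*^{\Spin}\otimes\Q=\Omega_*^{\SO}\otimes\Q$, and both $\Omega_*^{\Spin}(\CP^\infty)$ and $\Omega_*^{\Spin^c}$ are rationally isomorphic to $\Omega_*^{\SO}(\CP^\infty)$ \cite{St}. Hence, if two admissible pairs have the same rational class, then $d$ copies of them are admissibly bordant for some $d\ge1$.
\item[(B3)] Every oriented bordism class of positive dimension contains a manifold of positive scalar curvature. The kernel of $\Ad$ on $\Omega^{\Spin}_*\otimes\Q$ is spanned by spin manifolds of positive scalar curvature \cite{GL}.
\end{itemize}

For $j\ge0$, let $\nu_j\in\{j,j+1\}$ have the parity of $r$. Let $N_0$ be a point. For $j\ge1$, let $N_j=\CP^j$ if $\nu_j=j+1$, and $N_j=Q^j$ if $\nu_j=j$. With $H$ the hyperplane bundle, we have $K_{N_j}^{-1}=H^{\nu_j}$, so $(N_j,H)$ is admissible. Its Hilbert polynomial
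\[
P_j(t)=\bigl(\Ad(N_j)e^{tc_1(H)/2}\bigr)[N_j]=\chi\bigl(N_j,H^{(t-\nu_j)/2}\bigr)
\]
has degree $j$ and the parity of $j$. By Kodaira vanishing, $P_j(\nu_j)=1$, and $P_j(t)=0$ if $t\equiv r$ mod $2$ and $0\le t<\nu_j$.

\begin{lemma}\label{decomp}
For a spin map $f$, write $[N,f^*L]=\sum_j[N_j,H]\cdot F_j$ rationally, with $F_j\in\Omega^{\Spin}_{m-2j}\otimes\Q$. Then $\tau(f)=\min\{\nu_j\mid\Ad(F_j)\ne0\}$. If the $\Ad$-degree of $f$ is non-zero, then $\tau(f)\le\nu_n$.
\end{lemma}

\begin{proof}
We have $P_f=\sum_j\Ad(F_j)P_j$. Only those $j$ with $4\mid m-2j$ occur, and on these $\nu_j$ is strictly increasing. This gives the first claim. If $P_f$ has degree $n$, then $\Ad(F_n)\ne0$.
\end{proof}

\section{K\"ahler Metrics with Concentrated Ricci Curvature}

We show that a $C^1$-small change of a Ricci-positive K\"ahler metric moves all of its Ricci curvature into a thin tube around a divisor.

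Consider a unitary line bundle $L$ with connection on a closed Riemannian manifold $(N,g)$. Smooth sections $s_k$ of $L^k$, given for all large $k$, are \emph{uniformly transverse} if the following holds for the metrics $kg$, with constants independent of $k$. Each derivative $\nabla^js_k$, $j\ge0$, is bounded, and there is $\eta_0>0$ such that $\nabla s_k$ has a right inverse of norm at most $1/\eta_0$ wherever $|s_k|\le\eta_0$.

In that case the zero sets have uniformly bounded geometry with respect to $kg$, and tubular neighbourhoods of a fixed radius. Every point with $|s_k|\le\eta\le\eta_0$ has distance $O(\eta)$ from the zero set.

\begin{theorem}[Donaldson \cite{D}, Propositions 32 and 34]\label{don}
A Hermitian holomorphic line bundle of positive curvature on a compact K\"ahler manifold has uniformly transverse holomorphic sections $s_k$.
\end{theorem}

Here the bounds for the higher derivatives follow from the bound for $|s_k|$ by Cauchy's estimates.

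\begin{proposition}\label{target}
Let $g_0$ be a Ricci-positive K\"ahler metric on $M$, and let $\delta>0$. For large $k$, there are K\"ahler metrics $g_k$ with $\Ric\ge0$ that converge to $g_0$ in $C^1$, smooth divisors $D\in|L^k|$, positive smooth functions $\ell$ on $D$, and tubular neighbourhoods
\[
\iota\colon\{\zeta\in L^k|_D\mid|\zeta|\le3\}\longrightarrow M
\]
with the following properties.
\begin{enumerate}
\item On each fibre, $\iota^*g_k\le\ell^2|d\zeta|^2$.
\item The scalar curvature $\kappa_k$ vanishes outside $\iota\{|\zeta|<1\}$. On this set, $\ell^2\kappa_k\le4(1+\delta)r/k$.
\end{enumerate}
\end{proposition}

\begin{proof}
Give $L$ the Hermitian metric with curvature $\theta=\Ric(\omega_0)/r$. Let $s=s_k$ be as in Theorem \ref{don}, with zero set $D$. We fix a small $\eta>0$, and afterwards let $k\to\infty$.

Choose a smooth function $A$ on $[0,\infty)$ with $A(0)=0$, $A=1$ on $[\eta^2,\infty)$ and $0\le A'\le(1+\delta)\eta^{-2}$. Put
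\[
\Phi_k=\frac rk\int_0^{|s|^2}A(u)\,\frac{du}u .
\]
Since $i\partial\bar\partial\log|s|^2=-k\theta$ off $D$, we get
\begin{equation}\label{ricci}
\Ric(\omega_0)+i\partial\bar\partial\Phi_k
=r\bigl(1-A(|s|^2)\bigr)\theta+\frac rk\,A'(|s|^2)\,i\,\nabla s\wedge\overline{\nabla s}.
\end{equation}
This form is non-negative, and it vanishes where $|s|\ge\eta$.

The $C^j$-norm of $\Phi_k$ is $O(k^{j/2-1})$, so $\Phi_k\to0$ in $C^{1,1/2}$. The map $u\mapsto\log\bigl((\omega_0+i\partial\bar\partial u)^n/\omega_0^n\bigr)$ is a local diffeomorphism from $C^{3,1/2}/\R$ to $C^{1,1/2}/\R$ at $0$. Hence there are K\"ahler forms $\omega_k\to\omega_0$ in $C^{1,1/2}$ with $\omega_k^n=\mathrm{const}\cdot e^{-\Phi_k}\omega_0^n$. They are smooth by elliptic regularity, and $\Ric(\omega_k)$ is the form \eqref{ricci}. Taking traces gives
\[
\kappa_k\le C+\frac{4r}k\,(1+\delta)(1+o(1))\,\eta^{-2}|\nabla s|^2 ,
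\]
where $|\nabla s|$ is the operator norm for $g_0$, and $C$ does not depend on $\eta$ or $k$.

For $b\in D$, put $\ell_0(b)=\eta/|\nabla s(b)|$, so that $\ell_0^2\le C\eta^2/k$. For $\zeta\in L^k_b$, let $\iota(\zeta)=\exp_b(X)$ with respect to $g_0$, where $X\perp T_bD$ and $\nabla_Xs=(1+\delta)\eta\zeta$. Then $|X|=(1+\delta)\ell_0|\zeta|$. By uniform transversality, $\iota$ is an embedding for small $\eta$, and
\[
|s(\iota\zeta)|=(1+\delta)\eta|\zeta|+O(\eta^2),\qquad
|\nabla s(\iota\zeta)|=(1+O(\eta))\,|\nabla s(b)| .
\]
In particular, $\{|s|\le\eta\}\subset\iota\{|\zeta|<1\}$. Put $\ell=(1+\delta)^2\ell_0$. For small $\eta$ and large $k$, we obtain (1) and $\ell^2\kappa_k\le4(1+\delta)^6r/k$. As $\delta$ was arbitrary, this proves (2).
\end{proof}

We also record a standard property of the complement of $D$.

\begin{lemma}\label{pione}
If $s\in H^0(M,L^k)$ has a smooth transverse zero set $D$, then $\{e\in L\mid e^k=s\ne0\}$ is the universal cover of $M\setminus D$, with group $\Z_k$.
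\end{lemma}

\begin{proof}
The manifold $M$ is simply connected (\cite{Be}, 11.26), and $D$ is connected. The complement of a thin tube around $D$ is a Stein domain, so it arises from its boundary by attaching handles of index at least $n\ge2$. Its fundamental group is therefore a quotient of that of the boundary, which is a principal circle bundle over $D$. Hence the meridian is central in $\pi_1(M\setminus D)$. It also generates this group normally, so the group is cyclic.

Since $x$ is primitive, some two-cycle meets $D$ with intersection number $k$. So the order of the meridian divides $k$. Finally, its monodromy in the given cover generates $\Z_k$.
\end{proof}

\section{Cone Metrics of Positive Scalar Curvature}

In this section, we attach an invariant $\gamma(N,\Sigma)$ to a closed cooriented submanifold $\Sigma$ of codimension two in a closed manifold $N$ of dimension $m\ge4$. We show that it does not decrease under surgery, and we give a lower bound for zero sets of uniformly transverse sections.

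A smooth metric $g_1$ on $N$ identifies a neighbourhood of $\Sigma$ with a disc bundle in the normal bundle. Let $\rho$ be the distance from $\Sigma$, let $\alpha$ be the angular form of the normal connection, and let $g_\Sigma$ be the induced metric. For a positive function $\varphi(\rho)$, put $g_\varphi=g_\Sigma+d\rho^2+\varphi^2\alpha^2$. Then
\begin{equation}\label{kk}
\kappa(g_\varphi)=\kappa(g_\Sigma)-2\,\frac{\varphi''}\varphi-\frac12\,\varphi^2|d\alpha|^2 .
\end{equation}
For a tensor $h$ defined off $\Sigma$, we write $h=O(\rho)$ if $|\nabla^jh|\le C\rho^{1-j}$ for $j=0,1,2$. For example, $g_1=g_\rho+O(\rho)$.

\begin{definition}
Let $0<\gamma<1$ and $\beta=1-\gamma$. A smooth metric $g$ on $N\setminus\Sigma$ is a \emph{cone metric of deficit $\gamma$} if, for some smooth metric $g_1$ on $N$,
\[
g=g_1+(\beta^2-1)\rho^2\alpha^2+O(\rho)
\]
near $\Sigma$. We let $\gamma(N,\Sigma)$ be the supremum of the deficits of cone metrics with $\kappa>0$ on $N\setminus\Sigma$, and $0$ if there are none.
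\end{definition}

Modulo $O(\rho)$, we may locally replace $\rho^2\alpha^2$ by $|z|^2(d\arg z)^2$. Here $z$ is any complex defining function of $\Sigma$ whose differential is isometric on the normal planes. In particular, the product of a cone metric with a smooth positive function on $N$ is a cone metric of the same deficit.

For a function $w(\rho)$, let $\langle w\rangle=|w|+\rho|w'|+\rho^2|w''|$.

\begin{lemma}\label{local}
Let $h=O(\rho)$ be a symmetric two-tensor. Consider $G(w,\chi)=g_{\rho w}+\chi h$, where $w$ and $\chi$ are functions of $\rho$ such that $1/w>0$, $\langle w\rangle$ and $\langle\chi\rangle$ are bounded. For $\rho\le\rho_0$, we have
\begin{gather*}
\kappa(G(w,\chi))=-2\,\frac{(\rho w)''}{\rho w}+\mathcal E(w,\chi),\\
|\mathcal E(w,\chi)|\le\frac C\rho,\qquad
|\mathcal E(w,1)-\mathcal E(\tilde w,1)|\le\frac C\rho\,\langle w-\tilde w\rangle .
\end{gather*}
The constants $\rho_0$ and $C$ depend only on the given bounds and on the local geometry of $g_\Sigma$ and $\alpha$.
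\end{lemma}

\begin{proof}
At a point at distance $\rho$ from $\Sigma$, use normal coordinates on $\Sigma$ and a radial gauge for the normal bundle, and rescale by $1/\rho$. The two-jet of the rescaled metric has the form $J_0+\rho J_1$. Here $J_0$ is the jet of the product of $\R^{m-2}$ with the rescaled surface of revolution given by $\rho w$. Both $J_0$ and $J_1$ are polynomials with bounded coefficients in $w,\rho w',\rho^2w'',\chi,\rho\chi',\rho^2\chi''$. Scalar curvature is a smooth function $S$ of the two-jet, and
\[
\mathcal E=\rho^{-2}\bigl(S(J_0+\rho J_1)-S(J_0)\bigr)=\rho^{-1}\int_0^1dS_{J_0+t\rho J_1}(J_1)\,dt .
\]
The integral is a bounded Lipschitz function of these six quantities.
\end{proof}

At the price of an arbitrarily small part of the deficit, a cone metric can be put into a normal form.

\begin{lemma}\label{normal}
Let $0<\gamma<\gamma(N,\Sigma)$ and $\beta=1-\gamma$. There are $g_\Sigma$ and $\alpha$ such that, for every sufficiently large $K$, some metric of positive scalar curvature on $N\setminus\Sigma$ agrees near $\Sigma$ with $g_\varphi$, where $\varphi=\beta\sin(\sqrt K\rho)/\sqrt K$.
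\end{lemma}

\begin{proof}
Start with a cone metric of positive scalar curvature that has the form $G(\beta_0,1)$ near $\Sigma$, with $\beta_0<\beta$. Let $\psi(\rho)$ have small support and equal $\rho-\rho^{3/2}$ near $0$. Put $\varphi_1=\rho w=\beta_0\rho+\delta\psi$, where $\delta>0$ and $\beta_0+\delta<\beta$. Then $-2\varphi_1''/\varphi_1\ge\delta\rho^{-3/2}$ near $0$. By Lemma \ref{local},
\[
\kappa(G(w,1))\ge\kappa(G(\beta_0,1))+\delta\rho^{-3/2}-C\delta/\rho>0
\]
on an interval $0<\rho\le\rho_1$ that does not depend on $\delta$. For $\rho\ge\rho_1$, positivity holds by compactness if $\delta$ is small. Fix such a $\delta$.

Now let $\chi$ be a fixed cut-off function of $\rho/\rho_2$ which is $0$ near $\rho=0$ and $1$ for $\rho\ge\rho_2$. If $\rho_2$ is small, then $\kappa(G(w,\chi))\ge\delta\rho^{-3/2}-C/\rho>0$ for $\rho\le\rho_2$. The new metric equals $g_{\varphi_1}$ near $\Sigma$.

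Let $K$ be so large that \eqref{kk} is positive whenever $\varphi\le1$ and $\varphi''\le-K\varphi/2$. Near $0$, we have $\varphi_1''\le-K\varphi_1$. For small $\rho_3>0$, the graph of $\varphi_2=\beta\sin(\sqrt K(\rho-\rho_3))/\sqrt K$ crosses that of $\varphi_1$ transversally from below, at some $\rho=O(\rho_3)$. Use $\varphi_2$ to the left of the crossing and $\varphi_1$ to the right. The corner is concave, so it can be rounded while keeping $\varphi''\le-K\varphi/2$. A radial diffeomorphism moves $\rho_3$ to $0$.
\end{proof}

We use the surgery theorem of \cite{GL} in the following form (\cite{BB}; \cite{Ha}, Theorem 2). Let a compact group act isometrically on a manifold with $\kappa>0$, and perform an equivariant surgery of codimension at least three. Then the result has an invariant metric with $\kappa>0$. The construction is local: it uses and changes the metric only in an arbitrarily small neighbourhood of the surgery sphere.

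\begin{lemma}\label{surgery}
The following operations do not decrease $\gamma(N,\Sigma)$:
\begin{enumerate}
\item a surgery of codimension at least three in $N\setminus\Sigma$;
\item a surgery on $S^{i-1}\times D^{m-1-i}\subset\Sigma$ with $i\le m-2$, together with the surgery on $S^{i-1}\times D^{m-1-i}\times D^2\subset N$ given by a trivialization of the normal bundle of $\Sigma$.
\end{enumerate}
This includes the addition of a component $(S^m,\emptyset)$ in (1), and of $(S^m,S^{m-2})$ in (2).
\end{lemma}

\begin{proof}
Part (1) is the ordinary surgery theorem. For (2), suppose that a circle with generator $\xi$ acts on a manifold, and that $z=|z|e^{i\vartheta}$ is an equivariant defining function of the fixed set. Given an invariant metric $\hat g$, substitute $\beta\,d\vartheta$ for $d\vartheta$. This gives
\[
\hat g^\beta=\hat g+2(\beta-1)\,d\vartheta\cdot\xi^\flat+(\beta-1)^2|\xi|^2d\vartheta^2 .
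\]
Off the fixed set, $\hat g^\beta$ is locally isometric to $\hat g$. If $\hat g$ is smooth, then $\hat g^\beta=\hat g+(\beta^2-1)\rho^2d\vartheta^2+O(\rho)$ is a cone metric of deficit $1-\beta$. Applied to the round sphere, this settles the case $i=0$.

For $i\ge1$, take a metric $g$ as in Lemma \ref{normal}. Over a neighbourhood of the surgery sphere in $\Sigma$, write $\alpha=d\vartheta+A$ in the given trivialization. There $g=\hat g^\beta$ for the smooth invariant metric
\[
\hat g=g_\Sigma+d\rho^2+K^{-1}\sin^2(\sqrt K\rho)\,(d\vartheta+\beta A)^2 ,
\]
which has positive scalar curvature for large $K$. The surgery has codimension $m+1-i\ge3$, and $\vartheta$ extends over the new piece $D^i\times S(\R^{m-1-i}\oplus\C)$. We perform the equivariant surgery on $\hat g$, and substitute $\beta\,d\vartheta$ for $d\vartheta$ in the result. This yields a cone metric with $\kappa>0$ and deficit $\gamma$, which agrees with $g$ away from the surgery.
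\end{proof}

We now describe our source of cone metrics.

\begin{definition}\label{model}
Let $\nu>0$. A pair $(N,L)$ is a \emph{$\nu$-model} if there are a metric $g$, a unitary connection on $L$, uniformly transverse sections of $L^k$ with zero sets $\Sigma_k$, and a continuous function $\mu\ge0$, such that $\kappa>2\nu\mu$ and
\begin{equation}\label{density}
\limsup_{k\to\infty}\frac1k\int_{\Sigma_k}u\,dA\le\frac1{2\pi}\int_Nu\,\mu\,d\mathrm{vol}
\end{equation}
for all continuous functions $u\ge0$.
\end{definition}

\begin{example}\label{examples}
Let $N$ be a Fano manifold with $K_N^{-1}=L^{\nu'}$. Then $(N,L)$ is a $\nu$-model for all $\nu<\nu'$. Indeed, take a Ricci-positive K\"ahler metric, $\theta=\Ric(\omega)/\nu'$, and the sections of Theorem \ref{don}. By uniform transversality, $\log|s_k|$ is bounded in $L^1$. The Poincar\'e--Lelong formula then gives $\frac{2\pi}k[\Sigma_k]\to\theta$ as currents. So \eqref{density} holds with $\mu=\tr_\omega\theta=\kappa/2\nu'$.

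Disjoint unions and changes of orientation preserve $\nu$-models. So do products with any closed oriented manifold $F$, after scaling $F$ up. If $F$ has positive scalar curvature, then scaling $F$ down shows that $N_j\times F$ is a $\nu$-model for all $j\geq0$ and \emph{all} $\nu$.
\end{example}

\begin{proposition}\label{cones}
If $(N,L)$ is a $\nu$-model of dimension $m\geq4$, then $\gamma(N,\Sigma_k)\ge\nu/k$ for all large $k$.
\end{proposition}

\begin{proof}
We insert a cone by hand, which costs scalar curvature near $\Sigma_k$. A conformal change then collects the necessary amount from the rest of $N$. Put $\gamma=\nu/k$, and let $\rho$ and $\alpha$ refer to $\Sigma_k$ and the metric $kg$. Choose $\delta,\eps>0$ with $\kappa\ge2\nu(1+\delta)^2\mu+\eps$.

Let $\psi$ be smooth with support in $[0,1)$, equal to $t+t^2$ near $0$, and such that the negative part of $\psi''$ has integral less than $1+\delta$. To obtain $\psi$, let $\psi'$ drop to $-\delta/2$ at some small $t$, and then return to $0$ so that $\int\psi'=0$. Next choose a smooth $p\ge0$ with compact support in $(0,2)$ such that
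\begin{equation}\label{profile}
t\,p(t)+2\psi''(t)>0\quad\text{on }[0,1],\qquad\int t\,p(t)\,dt<2(1+\delta).
\end{equation}
We fix a small $\eta>0$, and afterwards let $k\to\infty$. Put
\[
\rho w=\rho-\gamma\eta\,\psi(\rho/\eta),\qquad
g'=g+k^{-1}(w^2-1)\rho^2\alpha^2,\qquad
U_k=\nu\eta^{-2}p(\rho/\eta).
\]
Then $g'$ is a cone metric of deficit $\gamma$, and $g'=g$ for $\rho\ge\eta$. We have $\langle w-1\rangle\le C\gamma$. Lemma \ref{local}, applied to $kg'=G(w,1)$ and $kg=G(1,1)$, gives
\begin{equation}\label{cost}
\kappa(g')\ge\kappa+\frac\nu\rho\Bigl(\frac2\eta\,\psi''(\rho/\eta)-C\Bigr)\qquad\text{for }\rho\le\eta
\end{equation}
once $\gamma\le\eta$, with $C$ independent of $\eta$ and $k$. We take $\eta$ so small that, by \eqref{profile},
\begin{equation}\label{pay}
U_k+\frac\nu\rho\Bigl(\frac2\eta\,\psi''(\rho/\eta)-C-1\Bigr)\ge0\qquad\text{for }\rho\le\eta .
\end{equation}

The functions $U_k$ are uniformly bounded, and $|dU_k|_g=O(k^{1/2})$. The normal area element of $g$ is $(1+O(\eta))k^{-1}\rho\,d\rho\,d\vartheta$. For small $\eta$, \eqref{density} and \eqref{profile} therefore give
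\begin{equation}\label{weak}
\limsup_{k\to\infty}\int_N u\,U_k\le2\nu(1+\delta)^2\int_N u\,\mu\le\int_N u\,(\kappa-\eps)
\end{equation}
for all continuous $u\ge0$.

Let $a=4\frac{m-1}{m-2}$. Let $\lambda_k$ be the lowest eigenvalue of $-a\Delta_g+\kappa-U_k$, with eigenfunction $u_k>0$ and $\max u_k=1$. The potentials are uniformly bounded. So the $u_k$ are precompact in $C^1$ by the $L^p$-estimates, and bounded away from $0$ by Harnack's inequality. The Schauder estimates give $\|u_k\|_{C^2}=O(k^{1/2})$. Apply \eqref{weak} to limits of subsequences of $u_k^2$, and use $\lambda_k\int u_k^2\ge\int(\kappa-U_k)u_k^2$. It follows that $\lambda_k>0$ for large $k$.

We have $|g'-g|_g\le C\gamma$ and $|\nabla g'|_g\le C\gamma k^{1/2}/\rho$. Hence, for large $k$ and $\rho\le\eta$,
\[
a\,|\Delta_{g'}u_k-\Delta_gu_k|\le C_\eta k^{-1/2}/\rho\le\nu u_k/\rho .
\]
Together with \eqref{cost} and \eqref{pay}, this shows that $-a\Delta_{g'}u_k+\kappa(g')u_k\ge\lambda_ku_k>0$ on $N\setminus\Sigma_k$. So $u_k^{4/(m-2)}g'$ is a cone metric of deficit $\gamma$ with positive scalar curvature.
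\end{proof}

\section{From Cone Metrics to Distance-Decreasing Maps}

We now combine the two previous sections. The first step replaces the tip of each cone by a cap which is slightly larger, and more strongly curved, than the corresponding disc in $M$.

\begin{proposition}\label{cap}
Let $g=g_k$, $D$, $\iota$ and $\ell$ be as in Proposition \ref{target}, and put $c=(1+\delta)r/k$. Let $f\colon N\to M$ be transverse to $D$, with $\Sigma=f^{-1}(D)$. Suppose that
\[
0<\gamma<\gamma(N,\Sigma)\qquad\text{and}\qquad0<\lambda c<\gamma e^{-3\gamma}.
\]
Then $N$ has a smooth metric for which $f$ is homotopic to a distance-decreasing map $f'$ with $\kb>\lambda\,\kappa\circ f'$.
\end{proposition}

\begin{proof}
Let $\beta=1-\gamma$, and take the metric of Lemma \ref{normal}. After a radial change of coordinates, it has the form
\[
g_{(v)}=g_\Sigma+e^{2v}\bigl(d|z|^2+|z|^2\alpha^2\bigr)
\]
on a tube $|z|\le r_0\le1$ in the normal bundle, with
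\[
v=v_0=-\gamma\log|z|+v_1,\qquad v_1=-\log\bigl(1+K|z|^{2\beta}/4\beta^2\bigr).
\]
Here $-\Delta_zv_1=Ke^{2v_0}$, and we may assume that $|z|e^{v_0}$ is increasing on the tube. For any function $v(b,|z|)$, $b\in\Sigma$, we have
\begin{equation}\label{fibred}
\kappa(g_{(v)})=-2e^{-2v}\Delta_zv+\kappa(g_\Sigma)-4\Delta_\Sigma v-6|d_\Sigma v|^2-\tfrac12e^{2v}|z|^2|d\alpha|^2 .
\end{equation}

\emph{The metric.} Choose $\gamma'<\gamma$ with $\lambda c<\gamma'e^{-3\gamma}$. Let $q$ be a smooth radial superharmonic function on $\C$ with $-\Delta q=2\gamma'$ for $|\zeta|\le1$ and $q=-\gamma\log|\zeta|$ for $|\zeta|\ge2$. It exists because $2\pi\gamma'<2\pi\gamma$. It satisfies
\[
q\le-\gamma\log|\zeta|\ \text{ everywhere},\qquad-\gamma\log2\le q\le\gamma/2\ \text{ for }|\zeta|\le2 .
\]
Write $\ell$ for $\ell\circ f$ on $\Sigma$, and define $R$ by $R^\beta=e^\gamma\ell$. For small $\eps>0$, put $\zeta=z/\eps R$ and
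\[
v=q(\zeta)-\gamma\log(\eps R)+\chi(|\zeta|)\,v_1,
\]
where $0\le\chi\le1$, $\chi=0$ near $0$ and $\chi=1$ for $|\zeta|\ge1/2$. Then $v=v_0$ for $|\zeta|\ge2$, so $g_{(v)}$ extends to a smooth metric on $N$. Let $\bar g=\eps^{-2\beta}g_{(v)}$. On the fibres,
\begin{equation}\label{fibre}
\bar g=\ell^2e^{2\gamma+2q+2\chi v_1}|d\zeta|^2 .
\end{equation}
On $\{|\zeta|\le2\}$, the function $\chi v_1$ tends to $0$ in $C^2$ as $\eps\to0$, in the variables $(b,\zeta)$.

The last four terms of \eqref{fibred} are bounded by a constant $C$ independent of $K$, provided that $\eps$ is small in terms of $K$. Indeed, $e^v|z|\le1$, and the $b$-derivatives of $q(\zeta)-\gamma\log(\eps R)$ are bounded functions of $(b,\zeta)$ that do not involve $\eps$ or $K$. We fix $K>C$. For $|\zeta|\ge1/2$, we have $v\le v_0$ and $-\Delta_zv\ge Ke^{2v_0}\ge Ke^{2v}$, so $\kb>0$ there. For $|\zeta|\le1$, it follows from \eqref{fibred} and \eqref{fibre} that
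\begin{equation}\label{capcurv}
\kb=4\gamma'\ell^{-2}e^{-2\gamma-2q}+o(1)\ge4\gamma'e^{-3\gamma}\ell^{-2}+o(1)>4\lambda c\,\ell^{-2}
\end{equation}
for small $\eps$. In particular, $\kb>0$ on all of $N$.

\emph{The map.} Let $T$ be smooth with $0\le T'\le1$, $T(t)=t$ for $t\le1$, and $T(t)=T_\infty\in(1,2]$ for $t\ge2$. By transversality and the uniqueness of tubular neighbourhoods, we may assume the following after a homotopy. The normal bundle of $\Sigma$ is $f^*(L^k|_D)$ as a Hermitian line bundle. The map $f$ sends the tube $|z|\le r_0$ fibrewise to the image of $\iota$, with $f(z)=\iota(T_\infty z/|z|)$ near $|z|=r_0$. It sends the rest of $N$ to the complement of $\iota\{|\zeta|<1\}$.

Define $f'=f$ outside the tube, and
\[
f'(z)=\iota\bigl(T(|\zeta|)\,z/|z|\bigr)\qquad\text{for }|z|\le r_0 .
\]
This map is homotopic to $f$. The function $\kappa\circ f'$ vanishes outside $\{|\zeta|<1\}$, and it is at most $4c\,\ell^{-2}$ on this set. Hence $\kb>\lambda\,\kappa\circ f'$ by \eqref{capcurv}.

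It remains to estimate $df'$. Outside the tube, and on horizontal vectors inside it, its norm is $O(\eps^\beta)$. On the fibres, for $|\zeta|\le2$, Proposition \ref{target}\,(1) and \eqref{fibre} bound it by
\[
e^{-\gamma-q-\chi v_1}\le e^{-\gamma(1-\log2)}+o(1)<1 .
\]
For $|\zeta|\ge2$, the map $f'$ is constant along rays, and the circles in the fibres are at least as long as those at $|\zeta|=2$. So the same bound holds there. Thus $|df'|<1$ for small $\eps$.
\end{proof}

The second step transports cone metrics along a bordism.

\begin{proposition}\label{bordism}
Let $D$ be the smooth transverse zero set of $s\in H^0(M,L^k)$. Let $(W,L_W)$ be an oriented bordism from a pair $(Y,L_Y)$ to $(N,f^*L)$, where $f\colon N\to M$ is smooth, $N\neq\emptyset$ and $\dim N=m\ge4$. Let $\Sigma_Y$ be the zero set of a transverse section of $L_Y^k$. Then $f$ is bordant to a map $f'\colon N'\to M$, transverse to $D$, with $N'$ connected and
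\[
\gamma\bigl(N',f'^{-1}(D)\bigr)\ge\gamma(Y,\Sigma_Y).
\]
If $W$ is admissible, then $f'$ and the bordism to $f$ are spin maps.
\end{proposition}

\begin{proof}
After a homotopy, $f$ is transverse to $D$ and $\Sigma=f^{-1}(D)$ is not empty. Extend $f^*s$ and the given section on $Y$ to a transverse section $\sigma$ of $L_W^k$, with zero set $V$. We may assume that $V$ and $W$ are connected. To arrange this, form connected sums in the interior, of $(W,V)$ at points of $V$, and of $W$ at points outside $V$. The line bundle and the section extend over the necks, and admissibility is preserved.

Since $V$ is connected and $\Sigma\ne\emptyset$, the $(m-1)$-manifold $V$ arises from $\Sigma_Y$ by attaching handles of index at most $m-2$. Thickened by the normal discs of $V$, these become handles of $W$. They change $(Y,\Sigma_Y)$ into some $(Y',\Sigma)$ by surgeries as in Lemma \ref{surgery}\,(2). In the remaining bordism from $Y'$ to $N$, the submanifold $V$ is a product $\Sigma\times[0,1]$.

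Remove an open tube around this product. What is left is a connected bordism $X$ between manifolds with boundary, which is a product along the boundary. Let $\partial_1X\subset N$ be its end in $N$. Choose a handle decomposition of $X$ relative to $\partial_1X$, ordered by index and without $0$-handles. Let $X_2$ be the part obtained by attaching the handles of index $1$ and $2$. Put the tube back into $X_2$. We obtain a bordism $W_2\subset W$ from $N$ to a connected manifold $N'\supset\Sigma$.

Seen from $Y'$, the other handles of $X$ have index at most $m-2$. So $(N',\Sigma)$ arises from $(Y',\Sigma)$ by surgeries as in Lemma \ref{surgery}\,(1), and $\gamma(N',\Sigma)\ge\gamma(Y,\Sigma_Y)$.

It remains to extend $f$ to $W_2$. On the tube and on a collar of $N$, we extend it constantly. Over $X_2$, consider the $\Z_k$-cover $\{e\in L_W\mid e^k=\sigma\}$. Over the collar, $f$ lifts to an equivariant map from this cover to the cover of Lemma \ref{pione}. The latter is connected and simply connected, so the lift extends equivariantly over the handles of index $1$ and $2$. We obtain $\tilde f\colon W_2\to M$ with $\tilde f^{-1}(D)=\Sigma\times[0,1]$ and $\tilde f^*L\cong L_W|_{W_2}$. Let $f'=\tilde f|_{N'}$. If $W$ is admissible, then $w_2(W_2)=r\,\tilde f^*x=\tilde f^*w_2(M)$ modulo $2$.
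\end{proof}

\begin{theorem}\label{key}
Let $f\colon N\to M$ be smooth with $\dim N\ge4$. Suppose that $(N,f^*L)$ is oriented bordant to a $\nu$-model, and let $0<\lambda<\nu/r$. Then every $C^1$-neighbourhood of a Ricci-positive K\"ahler metric $g_0$ contains a Ricci-positive K\"ahler metric $g$ for which $f$ is bordant to a distance-decreasing map $f'\colon N'\to(M,g)$, with $N'$ connected and $\kb>\lambda\,\kappa\circ f'$. If the given bordism is admissible, then $f'$ and the bordism to $f$ are spin maps.
\end{theorem}

\begin{proof}
Choose $\nu'$ and $\delta>0$ with $(1+\delta)\lambda r<\nu'<\nu$. For large $k$, take $g_k$ and $D$ from Proposition \ref{target}. By Propositions \ref{cones} and \ref{bordism}, there is $f'\colon N'\to M$ with $\gamma(N',f'^{-1}(D))\ge\nu/k$. Put $\gamma=\nu'/k$. Then $\lambda(1+\delta)r/k<\gamma e^{-3\gamma}$ for large $k$. So Proposition \ref{cap} gives the assertion for $g_k$, except that $g_k$ has only $\Ric\ge0$.

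By the implicit function theorem, as in Proposition \ref{target}, there are K\"ahler metrics with Ricci form $(1-t)\Ric(\omega_k)+t\Ric(\omega_0)>0$ that converge to $g_k$ in $C^2$ as $t\searrow0$. Both inequalities for $f'$ are strict, so they persist for small $t$.
\end{proof}

\section{Spin Maps and Area-Extremality in the Sense of Gromov}

By Theorem \ref{key}, it only remains to find models in the relevant bordism classes. For spin maps, they are provided by the basis of Section 1.

\begin{proof}[Proof of Theorem \ref{main}\,(2)]
Choose $\nu$ with $\lambda r<\nu<\tau(f)$. We claim that each term $[N_j,H]\cdot F_j$ in Lemma \ref{decomp} is a rational combination of admissible $\nu$-models.

If $\Ad(F_j)=0$, this follows from (B3) and Example \ref{examples}. If $\Ad(F_j)\ne0$, then $\nu_j\ge\tau(f)>\nu$. For $j\ge1$, Example \ref{examples} again applies.

The remaining case is $j=0$ and $\Ad(F_0)\ne0$. Then $\tau(f)=\nu_0=1$, so $r$ is odd and $\nu<1$. Modulo the kernel of $\Ad$, the class $F_0$ is a multiple of a positive power of the K3 surface. Comparing the signatures and the numbers $c_1^2$ of the line bundles, we find
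\[
[\mathrm{K3},\mathcal O]=2\,[\CP^1\times\CP^1,\mathcal O(2,2)]-16\,[\CP^2,H]\qquad\text{in }\Omega_4^{\SO}(\CP^\infty)\otimes\Q .
\]
Both pairs on the right are admissible $\nu$-models. Substituting this for one of the K3 factors proves the claim.

By (B2), some positive multiple of $(N,f^*L)$ is admissibly bordant to a $\nu$-model. Theorem \ref{key} completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{class}]
By Lemma \ref{decomp} and Theorem \ref{main}\,(1), the estimate holds with $\lambda=\nu_n/r$. This bound is already contained in \cite{GS1}, Section 3. To see that it is optimal, we need a spin map of non-zero degree from a $2n$-manifold with $\tau(f)=\nu_n$.

For $0\le j\le n$ with $j\equiv n$ mod $2$, let $M_j\subset M$ be a transverse intersection of $n-j$ divisors of a very ample even power of $L$. Its normal bundle is spin. Hence
\[
M_j\times\mathrm{K3}^{(n-j)/2}\longrightarrow M_j\subset M
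\]
is a spin map, and its Hilbert polynomial has degree exactly $j$. These polynomials span the space of rational polynomials that have degree at most $n$ and the parity of $n$. So a disjoint union of copies of these maps, with suitable orientations, gives a spin map $f$ for which $P_f$ is a non-zero multiple of $P_n$. It has non-zero degree and $\tau(f)=\nu_n$. Theorem \ref{main}\,(2) now shows that the estimate fails for every $\lambda<\nu_n/r$, on a $C^1$-dense set of metrics.

Finally, by the theorem of Kobayashi and Ochiai \cite{KO}, we have $r\le n+1$, with $r=n+1$ only for $\CP^n$ and $r=n$ only for $Q^n$. So $\nu_n/r=1$ for these two manifolds, and $\nu_n/r>1$ for all others.
\end{proof}

\section{Weighted Projective Spaces and Non-Spin Maps}

For spin maps, the generator $N_j$ limits the constant to $\nu_j/r$. We now show that the oriented bordism group has generators without any such limit.

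\begin{proposition}\label{farey}
For every $j\ge2$ and every $C>0$, there is a closed oriented Riemannian manifold $Y$ of dimension $2j$ with a unitary line bundle $L_Y$ of curvature $\theta$ such that
\[
c_1(L_Y)^j[Y]=1\qquad\text{and}\qquad\kappa>C\,|\theta|\ \text{ everywhere}.
\]
\end{proposition}

This is a pointwise inequality. We make no claim about the ratio $\inf\kappa/\sup|\theta|$. For $j=2$, gluings of weighted projective planes like the one below are familiar from self-dual geometry, cf.\ \cite{J}.

\begin{proof}
Let $a$ and $b$ be coprime positive integers. Let $X(a,b)$ be the quotient of the unit sphere $S^{2j+1}\subset\C^{j+1}$ by the circle action with weights $(w_0,\dots,w_j)=(1,\dots,1,a,b)$. It carries the quotient metric and the orbifold line bundle $\mathcal O(1)$, whose Chern number is $1/ab$. We first show that
\begin{equation}\label{ratio}
\kappa\ge\sqrt{\max(a,b)}\;|\theta| .
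\end{equation}

By symmetry, we may assume that $b\ge a$. Let $\xi$ generate the action, and put $\varphi=|\xi|$. Then $d\xi^\flat=2\Omega$ with $\Omega=\sum w_i\,dx_i\wedge dy_i$. We use the connection form $\xi^\flat/\varphi^2$. If $h$ denotes the norm of the restriction of $\Omega$ to the horizontal space $\{z,\xi\}^\perp$, then $|\theta|=2h/\varphi^2$. Put $p_i=w_i^2|z_i|^2/\varphi^2$, so that $\sum p_i=1$. We compute
\[
h^2=|\Omega|^2-|\Omega(z,\cdot)|^2-|\Omega(\xi/\varphi,\cdot)|^2+\Omega(z,\xi/\varphi)^2=\sum_iw_i^2(1-p_i).
\]
In particular, $h\ge1$, and
\[
h^2\ge b^2(1-p_j)\ge\frac{b^2(1-|z_j|^2)}{\varphi^2}\ge\frac{b^2-\varphi^2}{\varphi^2}.
\]
Together these give $\sqrt2\,h\varphi\ge b$. By O'Neill's formula,
\[
\kappa=2j(2j-1)+\tfrac32\,\varphi^2|\theta|^2 .
\]
Hence $\kappa\ge3h|\theta|$ and $\kappa\ge2\varphi|\theta|$. Multiplying these two inequalities proves \eqref{ratio}.

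The orbifold $X(a,b)$ has at most two singular points. At one of them, $\Z_a$ acts on $\C^j$ with weights $(1,\dots,1,b)$. At the other, $\Z_b$ acts with weights $(1,\dots,1,a)$. Both actions are free away from the origin, and both groups act with weight $1$ on the fibre of $\mathcal O(1)$.

Near a singular point $p$, use a radial gauge and cut off the connection form on a ball of radius $\eps$. The new connection is flat near $p$. On the ball, its curvature is at most $c\,|\theta(p)|+o(1)$ as $\eps\to0$, where $c\geq1$ is an absolute constant. So we obtain $\kappa>\sqrt{\max(a,b)}\,|\theta|/2c$ everywhere. Inside the flat regions, we apply the equivariant construction of Gromov and Lawson. This replaces each singular point by a cylindrical end over a small round lens space, and keeps $\kappa>0$.

Now let $q_0=1,q_1,\dots,q_l=1$ be the denominators of the Farey sequence of order $B$, from $0/1$ to $1/1$. Consecutive denominators are coprime, and
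\[
q_i+q_{i+1}>B,\qquad q_{i-1}+q_{i+1}\equiv0\bmod q_i,\qquad\sum_{i=0}^{l-1}\frac1{q_iq_{i+1}}=1 .
\]
The group $\Z_{q_i}$ acts with weights $(1,\dots,1,q_{i-1})$ in $X(q_{i-1},q_i)$, and with weights $(1,\dots,1,q_{i+1})$ in $X(q_i,q_{i+1})$. By the congruence, complex conjugation of the last coordinate intertwines these two actions. It induces an orientation-reversing isometry of the lens spaces, which lifts to the flat line bundles.

We can therefore glue $X(q_0,q_1),\dots,X(q_{l-1},q_l)$ in a chain, keeping all orientations. Since $q_0=q_l=1$, the result is a smooth closed manifold $Y$ with a line bundle $L_Y$. By Chern--Weil theory, $c_1(L_Y)^j[Y]=\sum1/q_iq_{i+1}=1$. Moreover, $\kappa>\sqrt{B/2}\;|\theta|/2c$, and $B$ is arbitrary.
\end{proof}

These pairs are not K\"ahler, so we need a rough substitute for Theorem \ref{don}. Its proof imitates the globalization argument of \cite{D}.

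\begin{lemma}\label{rough}
There is a constant $c_m$ such that every $m$-dimensional pair with a metric and a connection satisfying $\kappa>C|\theta|$ is a $\nu$-model for all $\nu<C/2c_m$.
\end{lemma}

\begin{proof}
Put $\mu_0=\kappa/C$, and work with the metrics $G=k\mu_0g$. As $k\to\infty$, their balls of any fixed radius converge smoothly to Euclidean balls. The curvature $k\theta$ of $L^k$ has $G$-norm at most $1$, and its derivatives tend to $0$. In a radial gauge, the connection forms on balls of radius $3$ therefore satisfy $C^{m+1}$-bounds that depend only on $m$, for large $k$.

Choose a maximal $1$-separated set of points, and divide it into $6$-separated classes. The number of classes can be bounded in terms of $m$. For each point $p$ of the set, let $\sigma_p$ be the gauge frame times a standard cut-off function, which is $1$ on $B_{3/2}(p)$ and supported in $B_2(p)$. We construct $s_k=\sum w_p\sigma_p$, with $w_p\in\C$ and $|w_p|\le1$, one class at a time.

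Suppose that the partial sum is transverse with constant $\eta_{i-1}$ on the closed unit balls around the points of the first $i-1$ classes. Choose $\delta_i$ so small that coefficients $|w_p|\le\delta_i$ in the $i$-th class leave at least half of this constant. On the balls of the $i$-th class, the partial sum is represented by maps from a $C^{m+1}$-bounded set. The closure of this set is compact in $C^m$. By Sard's theorem, each element of the closure has a regular value of modulus less than $\delta_i$. Transversality on a closed ball is a $C^1$-open condition. By compactness, we can choose the $w_p$ so that the new sum is transverse on these unit balls with a constant that depends only on $\delta_i$ and $m$.

In the end, the $s_k$ are uniformly transverse. The transversality constant and the $C^2$-bounds with respect to $G$ depend only on $m$. So the same is true for an upper bound on the area of $\Sigma_k$ in a unit ball. Since
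\[
k^{-1}dA_g=k^{-1}(k\mu_0)^{1-m/2}\,dA_G\qquad\text{and}\qquad k^{-1}(k\mu_0)^{1-m/2}\,d\mathrm{vol}_G=\mu_0\,d\mathrm{vol}_g,
\]
we obtain \eqref{density} with $\mu=c_m\mu_0$. Finally, $\kappa=C\mu_0>2\nu\mu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nonspin}]
Fix $\nu>\lambda r$. Let $Y_0$ be a point, and let $Y_1=(\CP^1,H)$. For $j\ge2$, Proposition \ref{farey} and Lemma \ref{rough} give a $\nu$-model $Y_j$ of dimension $2j$ with Chern number $1$. By (B1), the pair $(N,f^*L)$ is oriented bordant to a disjoint union of products $Y_j\times F_j$. The manifolds $F_0$ and $F_1$ have positive dimension, so by (B3) we may take them to have positive scalar curvature. By Example \ref{examples}, the union is a $\nu$-model. Theorem \ref{key} gives the first assertion.

For the second, let $N=M\#Z$, and let $f$ be the collapsing map, which is bordant to $\mathrm{id}_M$. For each $k$, we arrange by an isotopy that $Z$ is collapsed to a point outside $D$. It suffices to show that one can take $N'=N$ in the proof of Proposition \ref{bordism}.

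The stable normal bundle and the $\Z_k$-cover define a map $X\to B\SO\times B\Z_k$. Its restriction to $\partial_1X\simeq(M\setminus D)\#Z$ is an isomorphism on $\pi_1$ by Lemma \ref{pione}. It is onto on $\pi_2$, because $Z$ is simply connected and not spin. Since $\dim X\ge7$, surgeries in the interior of $X$ make the map $3$-connected (\cite{Kr}, Proposition 4). Then the inclusion $\partial_1X\to X$ is $2$-connected. So $X$ has a handle decomposition relative to $\partial_1X$ without handles of index at most $2$ (\cite{W}, Theorem 3). For this decomposition, $N'=N$ and $f'=f$.
\end{proof}

\end{document}
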